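\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{Matrix Discrepancy by Freezing Eigenvectors:\\
Partial Coloring Bounds via the Edge Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadush, Jiang and Reis proved discrepancy bounds for low-rank matrices, for block
diagonal matrices and for Schatten norms, using mirror descent and convex
geometry. We derive all three bounds, with efficient algorithms, from one
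elementary lemma. The lemma runs the edge walk of Lovett and Meka and freezes an
eigenvector of the signed sum once its eigenvalue reaches a threshold. Its proof
takes about a page. Beyond linear algebra and Markov's inequality, it uses only
the two-point smoothness inequality for Schatten norms, whose short proof we
include.

\topic{One Bound for Rank, Block Size and Schatten Norms.}
Let $2\le p\le q\le\infty$, and let $A_1,\dots,A_n$ be symmetric with rank at most
$r$, block size at most $h$ and $\|A_i\|_{S_p}\le1$. With $k:=\min(1,h/n)$, the walk
finds a partial coloring $x$ with
$\|\sum_i x_iA_i\|_{S_q}\lesssim\sqrt{n\min(p,\max(1,\log(rk)))}\cdot k^{1/p-1/q}$.
A full coloring costs a further factor of $(1/2+1/q-1/p)^{-1}$.
\end{abstract}

\section{Introduction}

Spencer's theorem \cite{Spe85} says that $n$ vectors in $[-1,1]^m$, with $m\ge n$,
can be given signs so that every coordinate of their sum is
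$O(\sqrt{n\log(2m/n)})$. Random signs only guarantee $O(\sqrt{n\log m})$.

\topic{The Partial Coloring Method.}
Call $x\in[-1,1]^n$ a \emph{partial coloring} if at least $n/2$ of its entries are
$\pm1$. Spencer's bound follows by finding a good partial coloring and recursing on
the other entries. Lovett and Meka \cite{LM15} find one by a random walk that stops
moving across a constraint once it is nearly tight. A tight constraint costs one
dimension, and few constraints become tight, so the walk has room to move until half
of the entries are colored.

\topic{Matrix Discrepancy.}
Now replace the vectors by symmetric matrices $A_1,\dots,A_n\in\R^{m\times m}$. The
Matrix Spencer problem \cite{Zou12,Mek14} asks for Spencer's bound with the operator
norm in place of the $\ell_\infty$ norm. More generally, one assumes
$\|A_i\|_{S_p}\le1$ and looks for signs that make $\|\sum_i x_iA_i\|_{S_q}$ small,
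where $S_p$ denotes the Schatten-$p$ norm.

\topic{The Challenge of Infinitely Many Constraints.}
An operator norm bound imposes a linear constraint for every unit vector, so tight
constraints cannot be counted as in the vector case. Dadush, Jiang and Reis
\cite{DJR22} therefore estimate the Gaussian measure of the set of good fractional
colorings, covering its polar by mirror descent. Their proof draws on the Gaussian
correlation inequality, duality of covering numbers, entropy numbers of Schatten
classes \cite{HPV17} and the partial coloring theorem of \cite{RR23}. The block
diagonal case also needs a net for quantum relative entropy. We show that none of
these tools is needed: it is enough to count tight \emph{eigenvectors}.

\subsection{Our Results}

We call $A_1,\dots,A_n$ \emph{$h$-block diagonal} if they are block diagonal with
respect to a common partition of $[m]$ into parts of size at most $h$. Every family
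is $m$-block diagonal.

\begin{restatable}[Main Theorem]{theorem}{mainthm}\label{thm:main}
Let $2\le p\le q\le\infty$. Let $A_1,\dots,A_n\in\R^{m\times m}$ be symmetric and
$h$-block diagonal, with $\|A_i\|_{S_p}\le1$ and $\rank(A_i)\le r$ for all $i$. Put
\[
k:=\min(1,h/n),\qquad
D:=\sqrt{n\cdot\min(p,\max(1,\log(rk)))}\cdot k^{1/p-1/q}.
\]
A partial coloring $x$ with $\|\sum_i x_iA_i\|_{S_q}\lesssim D$ can be found
efficiently. If $\beta:=1/2+1/q-1/p$ is positive, so can a coloring
$x\in\{\pm1\}^n$ with $\|\sum_i x_iA_i\|_{S_q}\lesssim D/\beta$.
\end{restatable}

\topic{Matrix Discrepancy for Schatten Norms.}
The case $h=m$ is exactly \cite[Theorem~1.6]{DJR22}, without its assumption
$m\ge\sqrt n$. (We have $\beta=0$ only for $(p,q)=(2,\infty)$, where that theorem
also gives no finite bound for full colorings.)

\topic{Low-Rank and Block Diagonal Matrices.}
For $p=q=\infty$ we have $\beta=1/2$. Taking $h=m$ gives
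\cite[Theorem~1.3]{DJR22}, and taking $r=m$ gives \cite[Theorem~1.4]{DJR22} because
then $rk\le hm/n$. These two theorems read as follows.

\begin{corollary}[Matrix Spencer for Low-Rank and Block Diagonal Matrices]
Let $A_1,\dots,A_n\in\R^{m\times m}$ be symmetric with $\|A_i\|_\op\le1$. A coloring
$x\in\{\pm1\}^n$ can be found efficiently with
\[
\Big\|\sum_{i=1}^n x_iA_i\Big\|_\op\lesssim
\begin{cases}
\sqrt{n\cdot\max(1,\log(r\min(1,m/n)))} & \text{if all ranks are at most $r$},\\[2pt]
\sqrt{n\cdot\max(1,\log(hm/n))} & \text{if the family is $h$-block diagonal}.
\end{cases}
\]
\end{corollary}

\subsection{Overview of Our Approach}

Let $X$ be the current signed sum, and suppose for this overview that $h\le n$.

\topic{Freezing Eigenvectors.}
When an eigenvalue of $X$ reaches a threshold $L$ in absolute value, we allow only
increments that annihilate its eigenvector. The eigenvalue then stays where it is,
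so $\|X\|_\op$ never exceeds $L$ by more than one step. Each frozen eigenvector costs
at most $h$ linear equations, so we can afford $n/(4h)$ of them.

\topic{Counting Frozen Eigenvectors.}
Projecting a random step onto a subspace cannot increase the expectation of a convex
function. Hence the walk obeys the same bound $\|X\|_{S_p}\lesssim\sqrt{pn}$ as a
random coloring. At most $(\|X\|_{S_p}/L)^p$ eigenvalues can reach the threshold,
which is within our budget for $L\approx\sqrt{pn}\,(h/n)^{1/p}$.

\subsection{Further Related Work}

\topic{Discrepancy Walks.}
The walk, its progress measure and its final rounding are those of Lovett and Meka
\cite{LM15}. The closest earlier argument for matrices is due to Levy, Ramadas and
Rothvoss \cite{LRR17}. They track a trace exponential and freeze the heaviest
\emph{blocks}, at a price of $h^2$ equations each, which requires
$h\lesssim\sqrt n$. Freezing single eigenvectors removes this restriction, and
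tracking $\|X\|_{S_p}^2$ yields the Schatten bounds. Estimating random sums through
uniform smoothness is classical \cite{TJ74,BCL94}, and the reflection in
Lemma~\ref{lem:step}(c) is a standard symmetrization. The choice of an exponent near
$\log(rk)$ in Section~\ref{sec:schatten} is taken from \cite{DJR22}.

\topic{The Matrix Spencer Theorem.}
For the operator norm, stronger bounds are known. After progress for matrices of
moderate rank \cite{HRS22,BJM23}, Akbas and Sra \cite{AS26} proved the $O(\sqrt n)$
bound for $m=n$. Bansal and Kook \cite{BK26} shortened their argument; it estimates a
Gaussian small-ball probability through a logarithmic barrier, a curvature
computation and a matrix Brascamp--Lieb inequality. Kathuria \cite{Kat26} obtained
the bound $O(\sqrt{n\max(1,\log(m/n))})$, which implies the corollary above, from a
potential based on free probability. We do not reprove these stronger results. Our
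aim is to show that the bounds of \cite{DJR22}, for all $p$ and $q$, need none of
this machinery.

\section{Preliminaries}

\topic{Conventions.}
Logarithms are natural, and $\lesssim$ hides a universal constant. ``Efficiently''
means by a randomized algorithm with expected running time polynomial in $n$ and $m$.
As usual for discrepancy walks, we count real arithmetic operations and allow
eigendecompositions and uniformly random unit vectors. Rounding errors are discussed
at the end of Section~\ref{sec:walk}.

\topic{Schatten Norms.}
For symmetric $X$, the norm $\|X\|_{S_p}$ is the $\ell_p$ norm of the vector of
eigenvalues, and $\|X\|_\op=\|X\|_{S_\infty}$. We write $A(v):=\sum_i v_iA_i$. If
$\|A_i\|_{S_p}\le1$ for all $i$, then
\begin{equation}\label{eq:triangle}
\|A(v)\|_\op\le\|A(v)\|_{S_p}\le\|v\|_1 .
\end{equation}
Ball, Carlen and Lieb \cite{BCL94} proved the next inequality with the sharp constant
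$p-1$ in place of $2p$. The weaker form is a short calculation, which we give in
Appendix~\ref{sec:smooth}.

\begin{lemma}[Uniform Smoothness]\label{lem:smooth}
For $2\le p<\infty$ and symmetric matrices $X,Y$,
\[
\tfrac12\big(\|X+Y\|_{S_p}^2+\|X-Y\|_{S_p}^2\big)\le\|X\|_{S_p}^2+2p\,\|Y\|_{S_p}^2 .
\]
\end{lemma}

\section{Partial Coloring via the Edge Walk}\label{sec:walk}

\begin{lemma}[Partial Coloring]\label{lem:partial}
Let $2\le p<\infty$ and $p\le q\le\infty$. Let $A_1,\dots,A_n$ be symmetric and
$h$-block diagonal with $\|A_i\|_{S_p}\le1$, and put $k:=\min(1,h/n)$. Given
$y\in[-1,1]^n$, one can efficiently find a partial coloring $x$ with
\[
\|A(x-y)\|_{S_q}\le10\sqrt{pn}\cdot k^{1/p-1/q}.
\]
\end{lemma}

\topic{The Walk.}
Set $\delta:=1/n$ and $L:=8\sqrt{pn}\cdot k^{1/p}$. For a point $z\in[-1,1]^n$, let
$X:=A(z-y)$ and define
\begin{align*}
F&:=\{i:|z_i|\ge1-\delta\},\\
W&:=\text{the span of the eigenvectors of $X$ whose eigenvalues satisfy $|\lambda|\ge L$},\\
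V&:=\{v\in\R^n: v_i=0\text{ for all }i\in F,\ \ A(v)w=0\text{ for all }w\in W\}.
\end{align*}
Start at $z=y$. While $\dim V\ge n/4$, draw a uniformly random unit vector
$u\in\R^n$ and move to $z':=z+\delta Pu$, where $P$ is the orthogonal projection onto
the current $V$.

\begin{lemma}[One Step]\label{lem:step}
Fix $z\in[-1,1]^n$ and let $X':=A(z'-y)$. Then
\begin{enumerate}
\item[(a)] $z'\in[-1,1]^n$ and $\|X'\|_\op\le\max(\|X\|_\op,L+1)$;
\item[(b)] $\E\|z'\|_2^2=\|z\|_2^2+\delta^2\dim(V)/n$;
\item[(c)] $\E\|X'\|_{S_p}^2\le\|X\|_{S_p}^2+2p\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Coordinates in $F$ do not move, and the others move by at most $\delta$. The
increment $Y:=\delta A(Pu)$ is symmetric and vanishes on $W$, so both $X$ and $Y$
preserve $W$ and $W^\perp$. On $W$, the matrix $X'=X+Y$ agrees with $X$. On
$W^\perp$, the norm of $X$ is at most $L$, and $\|Y\|_\op\le\delta\sqrt n\le1$ by
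\eqref{eq:triangle}.

(b) This follows from $\E u=0$ and $\E uu^\top=I/n$.

(c) The reflection $R:=2P-I$ is orthogonal, so $Ru$ has the same distribution as
$u$. Since $Pu=\frac12(u+Ru)$, convexity gives
\[
\E\|X+\delta A(Pu)\|_{S_p}^2\le\E\|X+\delta A(u)\|_{S_p}^2
=\E\Big\|X+\delta\sum_{i=1}^n\varepsilon_iu_iA_i\Big\|_{S_p}^2,
\]
where $\varepsilon_1,\dots,\varepsilon_n$ are uniform signs, independent of each other
and of $u$. Condition on $u$ and apply Lemma~\ref{lem:smooth} once for each sign. The
right side is then at most
$\|X\|_{S_p}^2+2p\delta^2\sum_iu_i^2=\|X\|_{S_p}^2+2p\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Let $N$ be the number of steps, and let $z_t,X_t$ be the state after $\min(t,N)$
steps. We have $X_0=0$, and every step is taken with $\dim V\ge n/4$. Summing (b) and
(c) therefore gives
\[
\frac{\delta^2}{4}\,\E\min(t,N)\le\E\|z_t\|_2^2\le n,
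\qquad
\E\|X_t\|_{S_p}^2\le2p\delta^2\,\E\min(t,N)\le8pn .
\]
Letting $t\to\infty$, we get $\E N\le4n^3$ and, by Fatou's lemma,
$\E\|X\|_{S_p}^2\le8pn$ at the final state. By Markov's inequality, with probability
at least $1/2$ the walk ends with
\[
\|X\|_{S_p}\le4\sqrt{pn}.
\]
We rerun the walk from $y$ until this happens. At the resulting final state,
\[
\dim W\le\big(\|X\|_{S_p}/L\big)^p\le\frac{1}{2^pk}\le\frac1{4k}.
\]
It follows that $h\dim W\le n/4$: either $k=h/n$, or $k=1$ and $\dim W=0$. As $X$ is
block diagonal, $W$ has a basis of vectors that are each supported in one block. For
such a vector $w$, the condition $A(v)w=0$ consists of at most $h$ linear equations
in $v$. Since the walk has stopped,
\[
n/4>\dim V\ge n-|F|-h\dim W\ge3n/4-|F|,
\]
and so $|F|>n/2$.

Obtain $x$ from $z$ by rounding each coordinate in $F$ to a nearest sign. Then $x$ is
a partial coloring and $\|x-z\|_1\le n\delta=1$. Note that
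$1\le\sqrt{pn}\cdot k^{1/p}$, because $k\ge1/n$ and $p\ge2$. By \eqref{eq:triangle}
and (a), the matrix $M:=A(x-y)$ satisfies
\[
\|M\|_{S_p}\le4\sqrt{pn}+1\le10\sqrt{pn},
\qquad
\|M\|_\op\le L+2\le10\sqrt{pn}\cdot k^{1/p}.
\]
Hence
$\|M\|_{S_q}\le\|M\|_{S_p}^{p/q}\|M\|_\op^{1-p/q}\le10\sqrt{pn}\cdot k^{1/p-1/q}$.
\end{proof}

\topic{Remark on Rounding Errors.}
The walk does not rely on exact eigenvectors. Suppose that $W$ is computed from a
symmetric matrix $\widetilde X$ with the same blocks and
$\|\widetilde X-X\|_{S_p}\le\eta$, and that each new point is perturbed inside the
cube by at most $\eta$ in $\ell_1$. Applying the proof of (a) to $\widetilde X$ adds
$3\eta$ to the bound there. Since $\|z\|_2\le n$ and $\|X\|_{S_p}\le2n$, parts (b)
and (c) acquire errors $O(n\eta)$. If $\eta$ is a small constant times $n^{-3}$ and
runs are cut off after $O(n^3)$ steps, only the constants change.

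\section{Matrix Discrepancy for Schatten Norms}\label{sec:schatten}

It remains to choose the exponent and to iterate.

\mainthm*

\begin{proof}
Let $s:=\min(p,\max(4,\log(rk)))$, so that $s$ is finite and $2\le s\le p$. The rank
bound and H\"older's inequality give $\|A_i\|_{S_s}\le\rho:=r^{1/s-1/p}$. Apply
Lemma~\ref{lem:partial}, with exponents $(s,q)$, to any $\ell$ of the matrices
$A_i/\rho$. From any starting point, it colors at least half of these $\ell$
coordinates and changes the signed sum of the $A_i$ by at most $10B(\ell)$ in $S_q$,
where
\[
B(\ell):=\rho\sqrt{s\ell}\cdot\min(1,h/\ell)^{1/s-1/q}.
\]
Either $s=p$ or $s\ge\log(rk)$, and in both cases $(rk)^{1/s-1/p}\le e$. Also
$s\le4\min(p,\max(1,\log(rk)))$. Thus
\[
B(n)=(rk)^{1/s-1/p}\sqrt{sn}\cdot k^{1/p-1/q}\le2eD,
\]
and a single application with $\ell=n$ and $y=0$ gives the partial coloring.

For the full coloring, repeat on the coordinates that are not yet $\pm1$, starting
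each round from their current values. Round $j=0,1,\dots$ has $\ell_j\le2^{-j}n$
such coordinates, so there are at most $1+\log_2n$ rounds. Since
$\min(1,h/\ell_j)\le(n/\ell_j)k$, we have
\[
B(\ell_j)\le(\ell_j/n)^{\gamma}B(n),\qquad\text{where }\gamma:=1/2+1/q-1/s.
\]
If $s=p$ then $\gamma=\beta$. Otherwise $s\ge4$, and $\gamma\ge1/4\ge\beta/2$. In
both cases the total discrepancy is at most
$10B(n)\sum_{j\ge0}2^{-j\beta/2}\lesssim D/\beta$.
\end{proof}

\appendix

\section{A Proof of Uniform Smoothness}\label{sec:smooth}

For completeness we recall the standard second derivative calculation.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
If $X$ is a multiple of $Y$, the left side equals $\|X\|_{S_p}^2+\|Y\|_{S_p}^2$. So
assume that $Z:=X+tY$ is nonzero for all $t$. The function $f(a):=|a|^p$ is $C^2$.
Put $\varphi(t):=\tr f(Z)$, so that $\varphi'(t)=\tr(f'(Z)Y)$. Work in an orthonormal
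eigenbasis of $Z$, with eigenvalues $\lambda_i$. The formula for the derivative of a
$C^1$ matrix function \cite[Theorem~V.3.3]{Bha97}, applied to $f'$, gives
\[
\varphi''(t)=\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}\,Y_{ij}^2,
\]
where the quotient means $f''(\lambda_i)$ if $\lambda_i=\lambda_j$. Since
$f''(a)=p(p-1)|a|^{p-2}$ is nonnegative and nondecreasing in $|a|$, the mean value
theorem bounds each quotient by $f''(\lambda_i)+f''(\lambda_j)$. By H\"older's
inequality for Schatten norms,
\[
\varphi''(t)\le2p(p-1)\,\tr\big(|Z|^{p-2}Y^2\big)
\le2p(p-1)\,\|Z\|_{S_p}^{p-2}\|Y\|_{S_p}^2 .
\]
Now let $\psi(t):=\varphi(t)^{2/p}=\|Z\|_{S_p}^2$. As $a\mapsto a^{2/p}$ is concave,
$\psi''\le\frac2p\varphi^{2/p-1}\varphi''\le4p\|Y\|_{S_p}^2$. Taylor's theorem then
gives $\frac12(\psi(1)+\psi(-1))\le\psi(0)+2p\|Y\|_{S_p}^2$.
\end{proof}

\end{document}
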